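\documentclass[oneside]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\usepackage[capitalise]{cleveref}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\Av}{Av}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}

\title{Counting Schubert varieties with small resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that at most $(n!)^{1-\delta}$ of the $n!$ Schubert varieties for $\GL_n$ have a small or semismall resolution, where $\delta>0$ is a constant and $n$ is large. Outside a set of this size, every resolution has defect of semismallness at least linear in $n$. The proof rests on a counting theorem for permutations which plays the role of the Stanley--Wilf conjecture for local properties of Schubert varieties. Any such property holds for $(n!)^{\alpha+o(1)}$ permutations, and $\alpha<1$ as soon as it fails once. The same is true for every infinite class defined by interval pattern avoidance, where the exponent can be arbitrarily close to $1$.
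\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Background}
A resolution of a complex variety $X$ is a proper birational morphism $f:Y\to X$ with $Y$ smooth. Let $Z_i\subset X$ be the closed set over which the fibres have dimension at least $i$. The \emph{defect} of $f$ is
\[
\df(f):=\max\{2i-\codim Z_i \mid i\ge 0,\ Z_i\neq\emptyset\}\ \ge 0 .
\]
The resolution is \emph{semismall} if $\df(f)=0$. It is \emph{small} if $2i<\codim Z_i$ whenever $i\ge1$ and $Z_i\ne\emptyset$. The fibres of a small resolution compute the local intersection cohomology of $X$. For a Schubert variety $X_w$ they therefore give the Kazhdan--Lusztig polynomials.

Zelevinsky \cite{Zel83} constructed small resolutions of all Schubert varieties in Grassmannians. Which other Schubert varieties have one has remained open. Sankaran--Vanchinathan \cite{SV94} and Perrin \cite{Per07} studied isotropic Grassmannians and minuscule flag varieties. For $\GL_n/B$, Billey and Warrington \cite{BW01} determined when the Bott--Samelson resolution is small, and Larson \cite{Lar19} settled the case $n\le 6$. For semismall resolutions there is an obstruction coming from parity sheaves \cite{LW17,McN18,HW23}.

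We consider the quantitative form of the question: how many $X_w$ with $w\in S_n$ have a small or semismall resolution? For properties such as smoothness, which are described by pattern avoidance, the Marcus--Tardos theorem \cite{MT04} gives an exponential bound. That route is closed here, since having a small resolution is not a pattern avoidance property \cite{Lar19}. One can instead look for a bad pattern in consecutive positions. This easily shows that the proportion of good permutations is at most $C^{-n}$ for some $C>1$ and large $n$. It cannot give more, because a consecutive pattern of length at least three is avoided by at least $c^n n!$ permutations for some $c>0$ \cite{Eli06}. We know of no better bound in the literature.

\subsection*{Small and semismall resolutions}
Our main result saves a power of $n!$. It applies to all resolutions, with no assumption of equivariance or projectivity.

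\begin{theorem*}[\cref{thm:small}, \cref{thm:defect}]
There are constants $\delta,c>0$ such that the following hold for all large $n$.
\begin{enumerate}
\item At most $(n!)^{1-1/30000}$ of the varieties $X_w$, $w\in S_n$, have a small resolution, even Zariski locally.
\item For all but at most $(n!)^{1-\delta}$ elements $w\in S_n$, every resolution of $X_w$ has defect at least $cn$. In particular, $X_w$ has no semismall resolution.
\end{enumerate}
\end{theorem*}

The same bounds on proportions hold in types $B$, $C$ and $D$ (\cref{cor:classical}).

\subsection*{Box patterns}
Draw a permutation $w$ as the set of points $(i,w(i))$. A \emph{box pattern} of $w$ is the permutation formed by all the points inside some axis-parallel rectangle. These are the boxed mesh patterns of Avgustinovich, Kitaev and Valyuzhenich \cite{AKV13}, who showed that their avoidance classes can grow factorially. Call a class $\mathcal C=\bigsqcup_n\mathcal C_n$ of permutations \emph{box-closed} if it contains all box patterns of its members.

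\begin{theorem*}[\cref{thm:exponent}, \cref{cor:gap}]
Let $\mathcal C$ be an infinite box-closed class. Then the limit
\[
\alpha(\mathcal C):=\lim_{n\to\infty}\frac{\log|\mathcal C_n|}{\log n!}
\]
exists. If $\mathcal C$ omits a permutation of length $k$, then
\[
\alpha(\mathcal C)\le 1-\frac{1}{k^{k+1}\log k}.
\]
\end{theorem*}

The proof encodes a permutation by the record of a $k$-way merge sort. This record has about $\log_k n$ levels, one for each shape of rectangle. Consecutive patterns see only one shape. A forbidden box pattern costs an exponential factor at every level, and the product of these factors is a power of $n!$.

\subsection*{Local properties and interval patterns}
The singularities of a box pattern of $w$ all occur in $X_w$. So the theorem applies to every local property of Schubert varieties, for example the irreducibility of the characteristic cycle (\cref{cor:local}). It also applies to interval pattern avoidance, which Woo and Yong \cite{WY08} introduced to describe such properties. In that setting the shape of the bound is best possible. The exponent can be positive, and it can be arbitrarily close to $1$ (\cref{sec:examples}).

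We do not characterize the Schubert varieties that have small resolutions. Nor do we determine the exponent of their class. In particular, we do not know whether it is positive.

\section{The counting argument}\label{sec:count}

Write $[n]=\{1,\dots,n\}$. An interval is a set of consecutive integers, and logarithms are natural. The \emph{pattern} of a sequence of distinct numbers is the permutation with the same relative order. For $w\in S_n$ and intervals $I,J\subset[n]$, the pattern of the entries $w(i)\in J$ with $i\in I$ is a box pattern of $w$, provided that there is such an entry. Every box pattern is obtained by restricting first to an interval of positions and then to an interval of values.

\subsection{Merge words}
Fix $k\ge2$. Let $n\ge k$ and $D:=\lfloor\log_k n\rfloor$. For $0\le d\le D$, the \emph{blocks of depth $d$} are the intervals
\[
\bigl\{\,i\ \big|\ \lfloor (j-1)n/k^d\rfloor<i\le\lfloor jn/k^d\rfloor\,\bigr\},\qquad 1\le j\le k^d .
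\]
They are non-empty and partition $[n]$. A block of depth $d<D$ is the union of $k$ blocks of depth $d+1$. We call these its children and number them from left to right. A block of depth $D$ has at most $k$ elements.

Let $w\in S_n$ and let $I$ be a block of depth less than $D$. List the entries $w(i)$, $i\in I$, in increasing order. For each entry, record the number of the child containing its position. The result is the \emph{merge word} of $I$, a word of length $|I|$ in the alphabet $[k]$.

Cut this word, starting from the left, into \emph{segments} of length $k$ and a remainder of length less than $k$. A segment corresponds to $k$ entries whose values are consecutive among the entries of $I$. These entries form a box pattern of $w$, which we call the pattern of the segment. The total number $S$ of segments, over all blocks, depends only on $n$ and $k$.

\begin{lemma}\label{lem:encode}
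We have $n(D-1)/k\le S\le nD/k$. In particular,
\[
S=\frac{n\log n}{k\log k}+O_k(n)\qquad\text{and}\qquad k^{kS}\le n^n .
\]
The map $S_n\to([k]^k)^S$ that sends $w$ to its list of segments has fibres of size at most $k^{2n}$.
\end{lemma}

\begin{proof}
The merge words have total length $nD$. There are $(k^D-1)/(k-1)$ of them, and each remainder has length at most $k-1$. So the remainders have total length less than $k^D\le n$. This gives the bounds on $S$.

The pattern of $w$ on a block is determined by the merge word of that block and the patterns on its children. Hence $w$ is determined by its segments, its remainders, and its patterns on the blocks of depth $D$. There are at most $k^n$ choices for the remainders. A block of depth $D$ and size $m$ carries at most $m!\le k^m$ patterns, which gives at most $k^n$ further choices.
\end{proof}

\subsection{The growth exponent}
An infinite box-closed class has members of every length, since we can restrict to initial intervals of positions.

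\begin{theorem}\label{thm:exponent}
Let $\mathcal C$ be an infinite box-closed class and put $a_n:=|\mathcal C_n|$. Then
\[
\lim_{n\to\infty}\frac{\log a_n}{\log n!}=\inf_{k\ge2}\frac{\log(4^ka_k)}{k\log k}.
\]
\end{theorem}

\begin{proof}
Fix $k$ and consider a segment of some $w\in\mathcal C_n$. Its pattern $\tau$ lies in $\mathcal C_k$. Read the $k$ corresponding entries from left to right, and let $g(b)$ be the child containing the position of the $b$-th one. The function $g:[k]\to[k]$ is weakly increasing, and the segment is the word
\[
g(\tau^{-1}(1)),\ \dots,\ g(\tau^{-1}(k)).
\]
There are $\binom{2k-1}{k}\le4^k$ weakly increasing functions $[k]\to[k]$. So all segments of members of $\mathcal C$ lie in a fixed set of at most $4^ka_k$ words. By \cref{lem:encode},
\[
a_n\le k^{2n}(4^ka_k)^S .
\]
Since $\log n!=n\log n+O(n)$, we obtain
\[
\limsup_{n\to\infty}\frac{\log a_n}{\log n!}\le\frac{\log(4^ka_k)}{k\log k}\qquad\text{for every }k\ge 2.
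\]
As $k\to\infty$, the lower limit of the right-hand side is $\liminf_k\log a_k/\log k!$. Thus the limit exists and equals the infimum.
\end{proof}

\subsection{Many copies of a given pattern}
Let $v\in S_k$. Cut the positions of $w$ into intervals, and then cut the pattern of each piece into intervals of values. We say that $w$ has \emph{$t$ separated copies} of $v$ if this can be done so that at least $t$ of the final pieces have pattern $v$. Put
\[
\delta_k:=\frac1{k^{k+1}\log k}.
\]

\begin{theorem}\label{thm:copies}
Let $v\in S_k$ with $k\ge2$, and let $0<\delta<\delta_k$. There is a constant $c>0$ such that, for all large $n$, all but at most $(n!)^{1-\delta}$ elements of $S_n$ have at least $cn$ separated copies of $v$.
\end{theorem}

\begin{proof}
Call a segment \emph{marked} if it is the word $v^{-1}(1),\dots,v^{-1}(k)$. A marked segment has one entry in each child, and the entry in child $i$ is the $v(i)$-th smallest. Its pattern is therefore $v$.

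Let $M(w)$ be the number of marked segments of $w$. For $0<\theta<1$, \cref{lem:encode} gives
\[
\sum_{w\in S_n}\theta^{M(w)}\le k^{2n}(k^k-1+\theta)^S\le k^{2n}\,n^n\exp\bigl(-(1-\theta)k^{-k}S\bigr).
\]
Consequently, for $\gamma>0$,
\[
\#\{w\mid M(w)\le\gamma n\log n\}\le\exp\Bigl(\bigl(1-(1-\theta)\delta_k+\gamma\log\theta^{-1}\bigr)n\log n+O_k(n)\Bigr).
\]
Choose first $\theta$ and then $\gamma$ so that $(1-\theta)\delta_k-\gamma\log\theta^{-1}>\delta$. The right-hand side is then at most $(n!)^{1-\delta}$ for large $n$.

Every other $w$ satisfies $M(w)>\gamma n\log n\ge\gamma nD\log k$. So at some depth there are more than $\gamma n\log k$ marked segments. Cut the positions into the blocks of that depth, and cut the values in each block into the segments and the remainder. This exhibits the required copies, with $c=\gamma\log k$.
\end{proof}

\begin{corollary}\label{cor:gap}
If an infinite box-closed class $\mathcal C$ omits a permutation $v\in S_k$, then $\alpha(\mathcal C)\le1-\delta_k$.
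\end{corollary}

\begin{proof}
We have $k\ge2$ because $\mathcal C$ is non-empty. No member of $\mathcal C$ has a separated copy of $v$, so \cref{thm:copies} applies.
\end{proof}

\section{Schubert varieties}\label{sec:schubert}

This section collects standard facts in the form that we need. Let $G$ be a connected complex reductive group with Borel subgroup $B$ and Weyl group $W$. The Schubert variety $X_w$ is the closure of the cell $BwB/B$, which has dimension $\ell(w)$. All varieties are irreducible.

\subsection{Parabolic factorization}
Let $J$ be a set of simple reflections and $P\supset B$ the corresponding parabolic subgroup. Write $w=w^Jw_J$, where $w_J\in W_J$ and $w^J$ has minimal length in $wW_J$. We regard $X_{w_J}\subset P/B$ as a Schubert variety for the Levi factor of $P$.

\begin{lemma}\label{lem:parabolic}
There is an open union of cells $\Omega\subset X_w$ with an isomorphism
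\[
\Omega\cong\mathbb A^{\ell(w^J)}\times X_{w_J}
\]
which carries the cell of $w^Jx$ onto the product of $\mathbb A^{\ell(w^J)}$ with the cell of $x$, for each $x\le w_J$.
\end{lemma}

\begin{proof}
Let $\pi:G/B\to G/P$ be the projection and $C:=Bw^JP/P$. Then $C$ is open in $\pi(X_w)$, so $\Omega:=X_w\cap\pi^{-1}(C)$ is open in $X_w$.

Let $U'\cong\mathbb A^{\ell(w^J)}$ be the product of the root subgroups for the positive roots made negative by $(w^J)^{-1}$. It acts simply transitively on $C$. Hence $(u,y)\mapsto u\dot w^Jy$ is an isomorphism $U'\times P/B\to\pi^{-1}(C)$. It maps $U'\times BxB/B$ onto $Bw^JxB/B$ for each $x\in W_J$. Take $x=w_J$ and pass to closures inside $\pi^{-1}(C)$.
\end{proof}

For $G=\GL_n$, the choice of $J$ amounts to cutting the positions into intervals. The element $w_J$ is then the tuple $(w_1,\dots,w_r)$ of patterns of $w$ on these intervals, and $X_{w_J}=X_{w_1}\times\dots\times X_{w_r}$.

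\subsection{Local properties}
A property of pointed varieties $(X,x)$ is \emph{local} if
\begin{itemize}
\item it depends only on a Zariski neighbourhood of $x$, up to isomorphism;
\item for every $a\in\mathbb A^1$, it holds for $(X,x)$ if and only if it holds for $(X\times\mathbb A^1,(x,a))$.
\end{itemize}
We say that $X$ has the property if all of its points do.

\begin{lemma}\label{lem:local}
If $X_w$ has a given local property, then so do $X_{w_J}$ and $X_{w^{-1}}$. For $G=\GL_n$, so does $X_\sigma$ for every box pattern $\sigma$ of $w$.
\end{lemma}

\begin{proof}
The claim for $X_{w_J}$ follows from \cref{lem:parabolic}.

The map $\overline{BwB}\to X_w$ is Zariski locally trivial, and its fibre $B$ is isomorphic to an open subset of an affine space. So $X_w$ has the property if and only if $\overline{BwB}$ does. Inversion in $G$ identifies $\overline{BwB}$ with $\overline{Bw^{-1}B}$, which proves the claim for $X_{w^{-1}}$.

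For $\GL_n$, let $J$ consist of the simple reflections permuting one interval of positions. This shows that the property passes to the pattern on that interval. Conjugating this operation by $w\mapsto w^{-1}$ handles intervals of values.
\end{proof}

\begin{lemma}\label{lem:smalllocal}
The property that some open neighbourhood of $x$ has a small resolution is local.
\end{lemma}

\begin{proof}
Small resolutions restrict to open subsets and can be multiplied by $\mathbb A^1$. Conversely, let $f:Y\to U$ be a small resolution of an open subset $U\subset X\times\mathbb A^1$ which meets $\{x\}\times\mathbb A^1$.

For general $b\in\mathbb A^1$, the fibre $U_b$ is an open neighbourhood of $x$ in $X$. By generic smoothness, $Y_b$ is smooth of pure dimension $\dim X$. The locus where $f$ is not a local isomorphism meets $Y_b$ in smaller dimension, so $Y_b\to U_b$ is a resolution. Finally, the codimension of $Z_i\cap U_b$ in $U_b$ is at least that of $Z_i$ in $U$, for each of the finitely many non-empty $Z_i$. Thus $Y_b\to U_b$ is small.
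\end{proof}

\section{Obstructions to small and semismall resolutions}\label{sec:obstructions}

\subsection{Small resolutions}
One obstructed variety suffices. We use a quadric cone, which is one of the generic singularities of Schubert varieties \cite{Cor03}. The example is known (see \cite{Lar19}), but we need it in local form and include the proof.

\begin{lemma}\label{lem:quadric}
The variety $X_{45312}$ has a point no neighbourhood of which has a small resolution.
\end{lemma}

\begin{proof}
Let $E_\bullet$ be the standard flag of $\mathbb C^5$, and consider
\[
Z:=\{F_\bullet\mid F_1\subset E_4,\ E_1\subset F_4\}\subset\GL_5/B .
\]
The map $F_\bullet\mapsto(F_1,F_4)$ makes $Z$ a Zariski locally trivial bundle, with fibre $\GL_3/B$, over the hypersurface
\[
\bigl\{([a_1:a_2:a_3:a_4],[b_2:b_3:b_4:b_5])\in\mathbb P^3\times\mathbb P^3\ \big|\ a_2b_2+a_3b_3+a_4b_4=0\bigr\}.
\]
So $Z$ is irreducible of dimension $8=\ell(45312)$. It is closed and $B$-stable, and it contains the coordinate flag of $45312$. Hence $Z=X_{45312}$.

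The chart $a_1=b_5=1$ of the hypersurface is the cone
\[
Q:=\{a_2b_2+a_3b_3+a_4b_4=0\}\subset\mathbb A^6 .
\]
By \cref{lem:smalllocal}, it is enough to show that no neighbourhood $U$ of $0\in Q$ has a small resolution $f:Y\to U$.

The element $a_2\in\mathbb C[Q]$ is prime, and inverting it gives a localized polynomial ring. So $Q$ is factorial by Nagata's criterion. The exceptional locus of a birational morphism onto a normal locally factorial variety is empty or of pure codimension one \cite[\S1.40]{Deb01}. By Zariski's main theorem, the exceptional locus of $f$ is the union of its positive-dimensional fibres. If $f$ is small, this union has dimension at most
\[
\max_{i\ge1}\,(i+\dim Z_i)\le\dim U-2 .
\]
It is therefore empty, and $f$ is an isomorphism. This is impossible, since $Q$ is singular at $0$.
\end{proof}

\begin{theorem}\label{thm:small}
Let $s_n$ be the number of $w\in S_n$ such that $X_w$ is covered by open subsets having small resolutions. Then $s_n=(n!)^{\alpha+o(1)}$ for a constant $\alpha\le1-\delta_5$. In particular, $s_n\le(n!)^{1-1/30000}$ for large $n$.
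\end{theorem}

\begin{proof}
These permutations form a box-closed class by \cref{lem:local} and \cref{lem:smalllocal}. The class contains all identity permutations, and it omits $45312$ by \cref{lem:quadric}. Apply \cref{thm:exponent} and \cref{cor:gap}, and note that $\delta_5^{-1}=5^6\log5<26000$.
\end{proof}

\subsection{Parity sheaves}
To bound the defect we need an obstruction that adds up over separated copies. We use sheaves with coefficients in $\mathbb F:=\mathbb F_2$. The following facts are from \cite[\S2.2, \S4.1]{JMW14}, for varieties stratified by Schubert cells.
\begin{itemize}
\item Up to isomorphism, there is a unique indecomposable parity complex $\mathcal E_w$ with support $X_w$ which restricts to $\mathbb F[\ell(w)]$ on the open cell. It is Verdier self-dual.
\item If $g$ is a Bott--Samelson resolution of $X_w$, then $\mathcal E_w$ is a direct summand of $g_*\mathbb F[\ell(w)]$.
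\item The restriction of an indecomposable parity complex to an open union of strata is indecomposable or zero.
\end{itemize}
Write $\mathcal H^j(\mathcal E_w)_x$ for the stalk cohomology along the cell of $x$, and define
\[
a(w):=\max\{\,j+\ell(x)\mid \mathcal H^j(\mathcal E_w)_x\ne0\,\}.
\]
Taking $x=w$ shows that $a(w)\ge0$. By self-duality, $a(w)=0$ if and only if $\mathcal E_w$ is perverse.

\begin{theorem}[Libedinsky--Williamson \cite{LW17}; see also \cite{McN18}]\label{thm:LW}
There is a permutation $v$ such that the parity sheaf $\mathcal E_v$ is not perverse. In other words, $a(v)\ge1$.
\end{theorem}

\begin{lemma}\label{lem:amplitude}
The function $a$ has the following properties.
\begin{enumerate}
\item $a(w)\ge a(w_J)$.
\item For a product of two groups, $a((w_1,w_2))=a(w_1)+a(w_2)$.
\item For $w\in S_n$, $a(w^{-1})=a(w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The restriction of $\mathcal E_w$ to the open set $\Omega$ of \cref{lem:parabolic} is indecomposable. By uniqueness it is $\mathbb F[\ell(w^J)]\boxtimes\mathcal E_{w_J}$. The shift by $\ell(w^J)$ is compensated by $\ell(w^Jx)=\ell(w^J)+\ell(x)$.

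(2) The complex $\mathcal E_{w_1}\boxtimes\mathcal E_{w_2}$ is parity, so it suffices to show that it is indecomposable. The graded algebra $\End^*(\mathcal E_{w_i})$ is finite-dimensional, and restriction to the open cell maps it onto $\mathbb F$.

Every homogeneous element of the kernel is nilpotent. In degree zero this holds because $\End(\mathcal E_{w_i})$ is local, and in other degrees it holds by finite-dimensionality. These elements are closed under multiplication and span the kernel. So the kernel is nilpotent by Levitzki's theorem. By the K\"unneth formula, $\End^*(\mathcal E_{w_1}\boxtimes\mathcal E_{w_2})$ has a nilpotent ideal of codimension one. It thus has no non-trivial idempotents.

(3) The graded stalks of the $\mathcal E_w$ are the coefficients of the $2$-canonical basis. These are unchanged under $(x,w)\mapsto(x^{-1},w^{-1})$ \cite[Proposition 4.2]{JW17}.
\end{proof}

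The fact that $\mathcal E_w$ occurs in the direct image from every resolution is due to McNamara \cite{McN18} and Hone--Williamson \cite{HW23}. We recall the argument in the next proof.

\begin{lemma}\label{lem:defect}
Every resolution $f:Y\to X_w$ satisfies $\df(f)\ge a(w)$.
\end{lemma}

\begin{proof}
Let $g:Y'\to X_w$ be a Bott--Samelson resolution. Choose a resolution $Y''\to X_w$ which dominates both $Y$ and $Y'$. For a proper birational morphism $h$ of smooth varieties, the unit of adjunction and its Verdier dual are maps
\[
\mathbb F\to h_*\mathbb F\to\mathbb F .
\]
Both are isomorphisms over a dense open set. Apply this to $Y''\to Y$ and $Y''\to Y'$, and push forward to $X_w$. We obtain maps $g_*\mathbb F\to f_*\mathbb F\to g_*\mathbb F$ which are isomorphisms over a dense open subset of $X_w$.

Composing with the inclusion of the summand $\mathcal E_w$ and the projection onto it gives
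\[
\mathcal E_w\to f_*\mathbb F[\ell(w)]\to\mathcal E_w .
\]
The composite is an isomorphism on a dense open set, so it is not nilpotent. As $\End(\mathcal E_w)$ is local and finite-dimensional, the composite is invertible. Hence $\mathcal E_w$ is a summand of $f_*\mathbb F[\ell(w)]$.

Now suppose that $\mathcal H^j(\mathcal E_w)_x\ne0$. By proper base change, each fibre of $f$ over the cell of $x$ has cohomology in degree $j+\ell(w)$. So this cell lies in $Z_i$, where $i=\lceil(j+\ell(w))/2\rceil$. It follows that
\[
\df(f)\ge2i-\codim Z_i\ge\bigl(j+\ell(w)\bigr)-\bigl(\ell(w)-\ell(x)\bigr)=j+\ell(x).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:defect}
There are constants $\delta,c>0$ with the following property. For large $n$, all but at most $(n!)^{1-\delta}$ elements $w\in S_n$ satisfy $a(w)\ge cn$. For these $w$, every resolution of $X_w$ has defect at least $cn$.
\end{theorem}

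\begin{proof}
Let $v$ be as in \cref{thm:LW}, and suppose that $w$ has $t$ separated copies of $v$. Let $w_1,\dots,w_r$ be the patterns on the chosen intervals of positions. Let $\tau_{i1},\tau_{i2},\dots$ be the patterns on the chosen intervals of values of $w_i$. Then the $\tau_{ij}^{-1}$ are the patterns of $w_i^{-1}$ on intervals of positions. By \cref{lem:amplitude},
\[
a(w)\ge\sum_ia(w_i)=\sum_ia(w_i^{-1})\ge\sum_{i,j}a(\tau_{ij}^{-1})=\sum_{i,j}a(\tau_{ij})\ge t\,a(v)\ge t .
\]
The theorem now follows from \cref{thm:copies} and \cref{lem:defect}.
\end{proof}

\section{Examples from interval pattern avoidance}\label{sec:examples}

Let $u\le v$ in the Bruhat order of $S_k$. Suppose that $k$ entries of $w\in S_n$ have pattern $v$. Rearrange these entries among their positions so that they have pattern $u$, and call the resulting permutation $x$. Following \cite{WY08}, we say that the entries form an occurrence of the \emph{interval pattern} $[u,v]$ if
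\[
\ell(w)-\ell(x)=\ell(v)-\ell(u).
\]
Let $\Av[u,v]$ be the class of permutations with no such occurrence.

For $y\in S_k$, put $r_y(i,j):=\#\{b\le i\mid y(b)\le j\}$. Then $r_u\ge r_v$ everywhere. Let $p$ be an entry of $w$ other than the $k$ chosen ones. Suppose that $i_p$ of the chosen entries lie to its left and $j_p$ of them are smaller than it. When the chosen entries have pattern $y$, they form $i_p+j_p-2r_y(i_p,j_p)$ inversions with $p$. Hence
\begin{equation}\label{eq:length}
\ell(w)-\ell(x)=\ell(v)-\ell(u)+2\sum_p\bigl(r_u-r_v\bigr)(i_p,j_p).
\end{equation}

\begin{corollary}\label{cor:interval}
Let $\mathcal C$ be the class of permutations avoiding a non-empty family of interval patterns. If $\mathcal C$ is infinite, then $|\mathcal C_n|=(n!)^{\alpha+o(1)}$ for a constant $\alpha<1$.
\end{corollary}

\begin{proof}
If $p$ lies outside a box containing the chosen entries, then $i_p$ or $j_p$ belongs to $\{0,k\}$. Its term in \eqref{eq:length} therefore vanishes. So an occurrence in a box pattern of $w$ is an occurrence in $w$, and $\mathcal C$ is box-closed. Since $v\notin\Av[u,v]$, we can apply \cref{thm:exponent} and \cref{cor:gap}.
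\end{proof}

The next two examples show that this cannot be improved in general.

\subsection{Example: a positive exponent}
The interval pattern corresponding to the cone of \cref{lem:quadric} is $[14325,45312]$. We use the doubling construction of \cite{AKV13}.

\begin{proposition}
We have $\tfrac12\le\alpha(\Av[14325,45312])\le1-\delta_5$.
\end{proposition}

\begin{proof}
The upper bound is \cref{cor:gap}. For the lower bound, take $\sigma\in S_m$ and replace each entry $\sigma(i)$ by the pair $2\sigma(i)-1,\,2\sigma(i)$. This gives $m!$ elements $w\in S_{2m}$. We show that they all avoid the interval pattern.

Suppose that five entries of $w$ have pattern $v=45312$. Let $p$ be the partner of the middle one. The middle entry forms an inversion with each of the other four, but not with $p$. So $p$ is not among the five, and $(i_p,j_p)$ is $(2,2)$ or $(3,3)$. For $u=14325$ we have $r_u-r_v=1$ at both of these points. By \eqref{eq:length}, the five entries are not an occurrence of $[u,v]$.
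\end{proof}

\subsection{Example: exponents close to one}
Let $e$ and $w_0$ be the identity and the longest element of $S_k$. We construct many permutations in $\Av[e,w_0]$ by making them evenly distributed at every scale. They are nets in the sense of \cite{Nie87}.

\begin{proposition}
Let $b\ge1$ and $k=1200\,b$. Then
\[
\alpha(\Av[e,w_0])\ge\frac1{2b}\log_2\binom{2b}{b}.
\]
The right-hand side tends to $1$ as $b\to\infty$.
\end{proposition}

\begin{proof}
We have $r_e(i,j)>r_{w_0}(i,j)$ whenever $0<i,j<k$. By \eqref{eq:length}, an occurrence of $[e,w_0]$ is therefore a decreasing box pattern of length $k$.

Call an interval \emph{aligned} if it has the form $\{ch+1,\dots,(c+1)h\}$, where $h$ is its length and $c$ is an integer. Put $N_0:=S_{2b}$. For $m\ge1$ and $n=2^{m+1}b$, let $N_m$ consist of those $w\in S_n$ such that
\begin{itemize}
\item the patterns of the left and right halves of $w$ lie in $N_{m-1}$;
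\item each aligned interval of $2b$ values has $b$ entries in each half.
\end{itemize}
Then $|N_m|=\binom{2b}b^{2^m}|N_{m-1}|^2$, and so $|N_m|\ge\binom{2b}b^{m2^m}$. Since the limit $\alpha$ exists, it remains to show that no $w\in N_m$ has a decreasing box pattern of length $k$.

A \emph{tile} is the product of an aligned interval of $n/2^d$ positions and an aligned interval of $2^{d+1}b$ values, where $0\le d\le m$. Every tile contains exactly $2b$ points of $w$. This is clear for $d=0$. For $d\ge1$, the tile corresponds to a tile with parameter $d-1$ for the pattern of one half, and we use induction on $m$.

Next, a box with $x$ positions and $y$ values contains a tile if $xy\ge32bn$. Indeed, in that case $x\ge32b$. We can therefore choose $d\le m$ with $x/4<n/2^d\le x/2$, and then $2^{d+1}b<8bn/x\le y/4$. It remains to note that an interval of length at least $2h$ contains an aligned interval of length $h$.

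Now take a box with $x$ positions and $y$ values whose points form a decreasing sequence. We may assume that $x>2b$ and $y\ge2$, since otherwise it has at most $2b$ points. Consider the boxes with sides $\lfloor x/2\rfloor\ge x/3$ and $\lfloor y/2\rfloor\ge y/3$ in its lower left and upper right corners. One of them is empty, so it contains no tile. Thus $xy<288bn$.

Choose $d$ with $x\le n/2^d<2x$. Then $0\le d\le m$ and $2^{d+1}b>bn/x>y/288$. The box is covered by at most $2\cdot289$ tiles, so it has at most $1156\,b<k$ points.
\end{proof}

\section{Applications to other groups and other singularities}

\subsection{Classical groups}

\begin{corollary}\label{cor:classical}
Let $W$ have type $B_n$, $C_n$ or $D_n$, and let $\delta,c$ be as in \cref{thm:defect}. The following hold for large $n$.
\begin{enumerate}
\item The proportion of $w\in W$ for which $X_w$ has a small resolution is at most $(n!)^{-1/30000}$.
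\item The proportion of $w\in W$ for which $X_w$ has a resolution of defect less than $cn$ is at most $(n!)^{-\delta}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Choose $J$ of type $A_{n-1}$. All fibres of the map $W\to S_n$, $w\mapsto w_J$, have the same size. If $X_w$ has a small resolution, then $w_J$ is counted by $s_n$, by \cref{lem:local} and \cref{lem:smalllocal}. If $X_w$ has a resolution $f$ with $\df(f)<cn$, then $a(w_J)\le a(w)<cn$, by \cref{lem:amplitude} and \cref{lem:defect}. Now apply \cref{thm:small} and \cref{thm:defect}.
\end{proof}

\subsection{Characteristic cycles and torsion}
Combining \cref{lem:local} with \cref{thm:exponent} and \cref{cor:gap} gives the following general statement.

\begin{corollary}\label{cor:local}
Consider a local property which holds for a point and fails for some $X_v$ with $v\in S_k$. Then it holds for $(n!)^{\alpha+o(1)}$ of the varieties $X_w$, $w\in S_n$, for a constant $\alpha\le1-\delta_k$.
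\end{corollary}

Here are two such properties.
\begin{itemize}
\item The characteristic cycle of the intersection cohomology complex is irreducible near $x$. This fails for a Schubert variety of $\GL_8$, by Kashiwara and Saito \cite{KS97}.
\item The stalk and costalk at $x$ of the integral intersection cohomology complex are torsion-free. This also fails for $\GL_8$, by Braden's appendix to \cite{Wil12}.
\end{itemize}
Each of them therefore holds for at most $(n!)^{1-\delta_8+o(1)}$ Schubert varieties of $\GL_n$.

\end{document}
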